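\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{An Elementary Proof of the Limiting Eigenvalue Law for Sums of Rank One Matrices with Log-Concave Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pajor and Pastur on the limiting
eigenvalue measure of a non-random matrix perturbed by $m$ rank-one matrices,
built from i.i.d.\ isotropic log-concave vectors and arbitrary i.i.d.\ real
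amplitudes. No thin-shell or large deviation theorem is assumed. The necessary
concentration of quadratic forms follows from the definition of a log-concave
measure and the parallelogram identity. One linear recursion then gives the
convergence of the random Stieltjes transform and the uniqueness of the solution
of the limiting equation, with no variance bound and no truncation.
\end{abstract}

\section{Introduction: Model and Main Result}

Let $H_n^{(0)}$ be a non-random real symmetric (or hermitian) $n\times n$
matrix. Take i.i.d.\ random vectors $Y_1,\dots,Y_m$ in $\R^n$ (or $\C^n$) and,
independently of them, i.i.d.\ real random variables $\tau_1,\dots,\tau_m$ with
a fixed law $\sigma$. We study the matrix
\begin{equation}\label{H}
H_{n,m}=H_n^{(0)}+\sum_{\alpha=1}^m\tau_\alpha L_{Y_\alpha},
\qquad L_YX=(X,Y)Y.
\end{equation}
Write $N_{n,m}$ and $N_n^{(0)}$ for the Normalized Counting Measures of
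$H_{n,m}$ and $H_n^{(0)}$, which give mass $1/n$ to each eigenvalue. All limits
are taken in the regime
\begin{equation}\label{regime}
n,m\to\infty,\qquad m/n\to c\in[0,\infty),\qquad
N_n^{(0)}\to N^{(0)}\ \text{weakly},
\end{equation}
where $N^{(0)}$ is a probability measure.

For vectors uniform on the unit sphere, Marchenko and Pastur \cite{MP} showed
that $N_{n,m}$ has a non-random limit $N$. The Stieltjes transforms
\[
f(z)=\int\frac{N(d\lambda)}{\lambda-z},\qquad
f^{(0)}(z)=\int\frac{N^{(0)}(d\lambda)}{\lambda-z},\qquad \Im z\ne0,
\]
are related by
\begin{equation}\label{MPE}
f(z)=f^{(0)}\Big(z-c\int\frac{\tau\,\sigma(d\tau)}{1+\tau f(z)}\Big).
\end{equation}
Pajor and Pastur \cite{PP} extended this to all isotropic log-concave vectors.
Their theorem, Theorem \ref{t:main} below, is the result we reprove. We first
fix the terminology.

\begin{definition}
A random vector $Y\in\R^n$ is \emph{isotropic} if it has mean zero and
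covariance matrix $n^{-1}I$. A random vector $Y\in\C^n$ is isotropic if
$(\Re Y,\Im Y)$ is isotropic in $\R^{2n}$.
\end{definition}

In both cases $\E(AY,Y)=n^{-1}\Tr A$ for every complex matrix $A$. The
independence of $\Re Y$ and $\Im Y$, required in \cite{PP}, will not be needed.

\begin{definition}
A probability measure $\mu$ on $\R^n$ (or on $\C^n=\R^{2n}$) is
\emph{log-concave} if
\begin{equation}\label{lc}
\mu(\theta K+(1-\theta)K')\ge\mu(K)^\theta\mu(K')^{1-\theta}
\end{equation}
for all compact sets $K,K'$ and all $\theta\in(0,1)$.
\end{definition}

\begin{remark}\label{r:borell}
We use one classical fact about this class \cite{Bo,Pr}: a probability measure
that is not carried by a hyperplane satisfies \eqref{lc} if and only if it has a
density $e^{-V}$ with $V$ convex, the value $+\infty$ being allowed. In
particular, an isotropic log-concave vector has such a density.
\end{remark}

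The known proofs have a geometric part and a spectral part. The geometric part
shows that $(AY,Y)$ is close to its mean. In \cite{PP} this is deduced from
Klartag's thin-shell theorem \cite{Kl}, and Paouris' inequality \cite{Pao} is
used as well. The simplest earlier route to a thin-shell estimate that we know is
Fresen's \cite{Fr}, through random projections and Fourier inversion. Much
stronger estimates have been obtained by stochastic localization \cite{LV,KL}
and by moment measures \cite{CK,Le}, and proofs of the
Kannan--Lov\'asz--Simonovits conjecture have recently appeared (see \cite{BKL}).
The spectral part of \cite{PP} consists of a martingale variance bound, an
approximate equation for the mean resolvent, a uniqueness argument for
\eqref{MPE}, and a truncation of the amplitudes. Yaskov \cite{Ya} gave a short
version for $H_n^{(0)}=0$ and $\tau_\alpha=1$, taking the concentration of
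quadratic forms as a hypothesis (see also \cite{BZ}).

We prove both parts directly. For the first, write two independent copies of $Y$
as $S+D$ and $S-D$. Given $S$, the difference of the two values of a quadratic
form is linear in $D$, the law of $D$ is even and log-concave, and $|D|^2$ is
typically close to $|S|^2$ because the copies are nearly orthogonal. A midpoint
argument (Lemma \ref{l:even}) shows that linear functions of such a vector are
small. This kind of argument is familiar from concentration in uniformly convex
spaces \cite{GM,ABV}. The lemma is close to the case of linear functions in
Bobkov's bound for the spectral gap \cite{Bob}, which E.~Milman \cite{Mi}
derived from the uniform convexity of the ball. The resulting estimate (Lemma
\ref{l:quad}) has the order $n^{-1/4}$ that follows from \cite{LV}, so it is not
new. We have not seen it proved in this way.

For the second part, we add the rank-one terms one by one and shift the spectral
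parameter so that the Stieltjes transform stays almost constant. This is a
discrete form of the method of characteristics in \cite{MP}. Similar shifts
occur in the barrier method of \cite{BSS} and, closest to our use, in the
interpolation arguments of Cheng and Montanari \cite{CM} and Cheng \cite{Ch} for
sample covariance matrices. Here the error of one step obeys a linear bound that
is uniform in the amplitude. It follows that \emph{any} solution of \eqref{MPE}
at a point $z$ is the limit of the random Stieltjes transform at $z$, which
settles convergence and uniqueness together.

Section 2 proves the resolvent formulas and the estimate for quadratic forms.
The theorem is stated and proved in Section 3. Apart from Remark \ref{r:borell},
we rely only on textbook analysis and probability.

\section{Spectral and Probabilistic Facts}

Let $\C_+=\{z:\Im z>0\}$. For $\tau\in\R$ and $a\in\C_+$ put
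\[
\varphi_\tau(a)=\frac{\tau}{1+\tau a},\qquad
\Phi(a)=c\int\varphi_\tau(a)\,\sigma(d\tau).
\]
Since $|1+\tau a|\ge|\tau|\Im a$ and
$\Im\varphi_\tau(a)=-|\varphi_\tau(a)|^2\Im a$, we have
\begin{equation}\label{phi}
|\varphi_\tau(a)|\le1/\Im a,\qquad \Im\varphi_\tau(a)\le0.
\end{equation}
Thus, for any $\sigma$, the function $\Phi$ is analytic in $\C_+$ and
$\Im\Phi\le0$. Equation \eqref{MPE} reads $f(z)=f^{(0)}(z-\Phi(f(z)))$.

For a hermitian $n\times n$ matrix $H$ let $g_H(z)=n^{-1}\Tr(H-z)^{-1}$, the
Stieltjes transform of its Normalized Counting Measure. We write $\|\cdot\|$ for
the operator norm. The first lemma is standard.

\begin{lemma}\label{l:res}
Let $H$ be hermitian, $\Im z\ge\eta>0$ and $G=(H-z)^{-1}$.
\begin{itemize}
\item[(i)] We have $\|G\|\le\eta^{-1}$, $g_H'(z)=n^{-1}\Tr G^2$,
$|g_H'(z)|\le\eta^{-2}$ and $|g_H''(z)|\le2\eta^{-3}$.
\item[(ii)] If $\tau\in\R$, $Y\ne0$, $u=(GY,Y)$ and $v=(G^2Y,Y)$, then
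$u\in\C_+$ and
\begin{equation}\label{rank}
g_{H+\tau L_Y}(z)=g_H(z)-n^{-1}v\varphi_\tau(u),\qquad
|v\varphi_\tau(u)|\le\eta^{-1}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Diagonalizing $H$ gives (i), and also $\Im u=\Im z\,|GY|^2$ and $|v|\le|GY|^2$.
With \eqref{phi} this proves the inequality in \eqref{rank}. For the equality,
take the trace in $(H+\tau L_Y-z)^{-1}=G-\varphi_\tau(u)GL_YG$.
\end{proof}

The next two lemmas contain all the geometry that we need.

\begin{lemma}\label{l:even}
Let $D\in\R^n$ be a random vector with an even log-concave law. For every
$e\in\R^n$ and $b\in\R$,
\[
\E(e,D)^2\le4|e|^2\,\E\big||D|^2-b\big|.
\]
\end{lemma}

\begin{proof}
We may take $|e|=1$. For $t>0$ consider the compact convex set
\[
K=\{x:\ (e,x)\ge\sqrt{2t},\ |x|^2\le b+t\}.
\]
If $x,y\in K$, then $|x+y|/2\ge\sqrt{2t}$, and so
\[
\Big|\frac{x-y}2\Big|^2=\frac{|x|^2+|y|^2}2-\Big|\frac{x+y}2\Big|^2\le b-t.
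\]
The sets $K$ and $-K$ have equal probability. Hence \eqref{lc} with
$\theta=1/2$ gives
\[
\P\{D\in K\}\le\P\{D\in\tfrac12K+\tfrac12(-K)\}\le\P\{|D|^2\le b-t\}.
\]
Adding $\P\{|D|^2>b+t\}$ to both sides, we get
\[
\P\{(e,D)\ge\sqrt{2t}\}\le\P\big\{\big||D|^2-b\big|\ge t\big\}.
\]
By symmetry the left side equals $\frac12\P\{(e,D)^2\ge2t\}$. Integration over
$t>0$ finishes the proof.
\end{proof}

\begin{lemma}\label{l:quad}
Let $Y\in\R^n$ (or $\C^n$) be isotropic and log-concave. For every complex
$n\times n$ matrix $A$,
\begin{equation}\label{quad}
\E\big|(AY,Y)-n^{-1}\Tr A\big|\le12\,\|A\|\,n^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $Y$ is real and $A$ is real symmetric. Let $Y'$ be an
independent copy of $Y$, and put $S=(Y+Y')/2$, $D=(Y-Y')/2$. Then
\[
(AY,Y)-(AY',Y')=4(AS,D),\qquad (Y,Y')=|S|^2-|D|^2,
\]
and isotropy gives $\E|S|^2=1/2$ and $\E(Y,Y')^2=1/n$.

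Let $p$ be the density of $Y$. Given $S$, the vector $D$ has a density
proportional to $x\mapsto p(S+x)p(S-x)$, which is even and log-concave. Lemma
\ref{l:even}, applied to this conditional law with $e=AS$ and $b=|S|^2$, yields
\[
\E\big\{|(AS,D)|\bigm|S\big\}\le
2\|A\|\,|S|\,\Big(\E\big\{|(Y,Y')|\bigm|S\big\}\Big)^{1/2}.
\]
By the inequalities of Jensen and Cauchy--Schwarz, the left side of \eqref{quad}
is therefore at most
\[
4\,\E|(AS,D)|\le8\|A\|\big(\E|S|^2\big)^{1/2}\big(\E|(Y,Y')|\big)^{1/2}
\le4\sqrt2\,\|A\|\,n^{-1/4}.
\]

In general, the real and imaginary parts of $(AY,Y)$ are real quadratic forms on
$\R^n$ (or $\R^{2n}$) whose symmetric matrices have norm at most $\|A\|$. Apply
the bound just proved to each of them, and note that $8\sqrt2<12$.
\end{proof}

\section{Proof of the Main Theorem}

We begin with two propositions. The first says that, when the Stieltjes transform
is close to $a$, adding $\tau L_Y$ to the matrix has almost the same effect as
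subtracting $\varphi_\tau(a)/n$ from the spectral parameter.

\begin{proposition}\label{p:step}
Let $H$ be a non-random hermitian matrix and let $Y$ be isotropic and
log-concave. Let $\tau\in\R$, $a\in\C_+$, $\Im z\ge\eta>0$ and
$w=z-\varphi_\tau(a)/n$. Then
\[
\E\big|g_{H+\tau L_Y}(z)-g_H(w)\big|\le
\frac Cn\big(|g_H(w)-a|+n^{-1/4}\big),
\]
where $C$ depends only on $\eta$ and $\Im a$.
\end{proposition}

\begin{proof}
All implied constants below depend only on $\eta$ and $\Im a$. Put
$s=\varphi_\tau(a)$. By \eqref{phi}, $s=O(1)$ and $\Im w\ge\eta$, so Lemma
\ref{l:res}(i) gives
\begin{equation}\label{taylor}
g_H(z)-g_H(w)=n^{-1}s\,g_H'(z)+O(n^{-2})=O(n^{-1}).
\end{equation}
Let $u$ and $v$ be as in Lemma \ref{l:res}(ii); note that $Y\ne0$ almost surely.
From \eqref{rank}, \eqref{taylor} and the identity
$s-\varphi_\tau(u)=s\varphi_\tau(u)(u-a)$ we obtain
\begin{align*}
n\big(g_{H+\tau L_Y}(z)-g_H(w)\big)
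&=s\,g_H'(z)-v\varphi_\tau(u)+O(n^{-1})\\
&=s\big(g_H'(z)-v\big)+s\,v\varphi_\tau(u)\,(u-a)+O(n^{-1}).
\end{align*}
The factors $s$ and $v\varphi_\tau(u)$ are $O(1)$. Lemma \ref{l:quad} with
$A=G^2$ and $A=G$, together with \eqref{taylor}, gives
\[
\E|g_H'(z)-v|=O(n^{-1/4}),\qquad
\E|u-a|\le|g_H(w)-a|+O(n^{-1/4}).\qedhere
\]
\end{proof}

\begin{proposition}\label{p:lim}
Assume \eqref{regime}, and let the vectors in \eqref{H} be isotropic and
log-concave. If $z,a\in\C_+$ satisfy $a=f^{(0)}(z-\Phi(a))$, then
\[
\E|g_{H_{n,m}}(z)-a|\to0.
\]
\end{proposition}

\begin{proof}
For $k=0,\dots,m$ set
\[
H_{n,k}=H_n^{(0)}+\sum_{\alpha=1}^k\tau_\alpha L_{Y_\alpha},\qquad
z_k=z-\frac1n\sum_{\alpha=k+1}^m\varphi_{\tau_\alpha}(a),
\]
and let $\varepsilon_k=\E|g_{H_{n,k}}(z_k)-a|$. Then $z_m=z$,
$z_{k-1}=z_k-\varphi_{\tau_k}(a)/n$, and $\Im z_k\ge\eta:=\Im z$ by \eqref{phi}.
Condition on all the amplitudes and on $Y_1,\dots,Y_{k-1}$, and apply Proposition
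\ref{p:step} to $Y_k$. This gives
\[
\varepsilon_k+n^{-1/4}\le(1+C/n)\big(\varepsilon_{k-1}+n^{-1/4}\big),
\]
whence $\varepsilon_m\le e^{Cm/n}(\varepsilon_0+n^{-1/4})$.

It remains to see that $\varepsilon_0\to0$. Let $w=z-\Phi(a)$, so that
$\Im w\ge\eta$ and $a=f^{(0)}(w)$. By Lemma \ref{l:res}(i),
\[
\varepsilon_0\le\eta^{-2}\,\E|z_0-w|+\big|g_{H_n^{(0)}}(w)-f^{(0)}(w)\big|.
\]
The first term tends to zero by the law of large numbers for the bounded
variables $\varphi_{\tau_\alpha}(a)$, and the second by \eqref{regime}.
\end{proof}

\begin{theorem}[Pajor and Pastur \cite{PP}]\label{t:main}
Let the vectors $Y_\alpha\in\R^n$ (or $\C^n$) in \eqref{H} be isotropic and
log-concave, let $\sigma$ be any probability measure on $\R$, and assume
\eqref{regime}. Then $N_{n,m}$ converges weakly, in probability, to a non-random
probability measure $N$. In particular,
\begin{equation}\label{conv}
N_{n,m}(\Delta)\to N(\Delta)\quad\text{in probability}
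\end{equation}
for every interval $\Delta$ whose endpoints are not atoms of $N$. The Stieltjes
transform $f$ of $N$ is the only solution of \eqref{MPE} on $\C\setminus\R$ with
$\Im f(z)\,\Im z\ge0$.
\end{theorem}

Endpoints at atoms are treated in Remark \ref{r:atoms}.

\begin{proof}
By complex conjugation it is enough to consider $z\in\C_+$.

\emph{Existence of a solution.} For $y>0$ put
\[
a_y=f^{(0)}(iy)\in\C_+,\qquad \zeta_y=iy+\Phi(a_y),
\]
so that $a_y=f^{(0)}(\zeta_y-\Phi(a_y))$. As $y\to\infty$ we have $ya_y\to i$.
Hence $y^{-1}\varphi_\tau(a_y)$ tends to zero for each $\tau$, and by \eqref{phi}
it is bounded uniformly in $\tau$ and large $y$. Dominated convergence gives
$\zeta_y/(iy)\to1$. Thus, for some $y_0$, the points $\zeta_y$ with $y\ge y_0$
form a non-constant continuous curve $\Gamma$ in $\C_+$.

By Helly's theorem, a subsequence of the measures $\E N_{n,m}$ converges vaguely
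to a measure $N$ of mass at most one. Let $f$ be its Stieltjes transform. Along
the subsequence $\E g_{H_{n,m}}\to f$ pointwise, so Proposition \ref{p:lim} shows
that $f(\zeta_y)=a_y$ for $y\ge y_0$. Since $\zeta_y/(iy)\to1$, it follows that
\[
N(\R)=-\lim_{y\to\infty}\zeta_yf(\zeta_y)=-\lim_{y\to\infty}iy\,a_y=1.
\]
In particular $f$ maps $\C_+$ into $\C_+$, and both sides of \eqref{MPE} are
analytic in $\C_+$. They agree on $\Gamma$, hence everywhere in $\C_+$.

\emph{Convergence.} We can now apply Proposition \ref{p:lim} at every
$z\in\C_+$ with $a=f(z)$. It shows that $g_{H_{n,m}}(z)\to f(z)$ in probability
along the whole sequence. Pointwise convergence in probability of Stieltjes
transforms to that of a probability measure implies weak convergence in
probability \cite[Theorem 2.4.4]{AGZ}, and this yields \eqref{conv}.

\emph{Uniqueness.} Suppose that \eqref{MPE} holds at a point $z\in\C_+$ with
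$f(z)$ replaced by a number $a$ such that $\Im a\ge0$. The argument of $f^{(0)}$
then lies in $\C_+$, so in fact $a\in\C_+$. By Proposition \ref{p:lim}, $a$ is
the limit of $g_{H_{n,m}}(z)$, that is, $a=f(z)$.
\end{proof}

\begin{remark}\label{r:atoms}
In \cite{PP}, relation \eqref{conv} is written for all intervals, and the proof
establishes weak convergence. Some condition on the endpoints is necessary. If
$H_n^{(0)}=n^{-1}I$, $\tau_\alpha=1$ and $c=1/2$, then $N_{n,m}([-1,0])=0$,
whereas $N_{n,m}(\{1/n\})\ge1-m/n$ forces $N(\{0\})\ge1/2$.

However, \emph{an atom $\lambda$ of $N$ is allowed as an endpoint in \eqref{conv}
whenever $N_n^{(0)}(\{\lambda\})\to N^{(0)}(\{\lambda\})$}. So \eqref{conv} holds
for all intervals if $N_n^{(0)}$ converges to $N^{(0)}$ on all intervals, for
example if $H_n^{(0)}=0$.

To prove this, put $q=N(\{\lambda\})>0$ and $c'=c\,\sigma(\R\setminus\{0\})$. Let
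$z=\lambda+i\delta$ with $\delta\downarrow0$, and let $w=z-\Phi(f(z))$. Then
$\delta f(z)\to iq$, and \eqref{phi} with dominated convergence gives
$(w-\lambda)/\delta\to i(1+c'/q)$. Thus $w\to\lambda$ non-tangentially, and by
\eqref{MPE}
\[
N^{(0)}(\{\lambda\})=\lim(\lambda-w)f^{(0)}(w)=\lim(\lambda-w)f(z)=q+c'.
\]
The rank of $H_{n,m}-H_n^{(0)}$ is at most the number of non-zero amplitudes, so
\[
N_{n,m}(\{\lambda\})\ge N_n^{(0)}(\{\lambda\})
-n^{-1}\mathrm{Card}\{\alpha:\tau_\alpha\ne0\}.
\]
The right side tends to $q$ in probability. Weak convergence supplies the
corresponding lower bound for open sets. Both $B=\Delta$ and
$B=\R\setminus\Delta$ are disjoint unions of an open set and some endpoints of
$\Delta$, so both satisfy $N_{n,m}(B)\ge N(B)-o(1)$ in probability. This proves
\eqref{conv}.
\end{remark}

\end{document}
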